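\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bmd}{d_{\rm BM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\bP}{\mathbf\Pi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title{What does $C_b(X)$ remember about a Borel space $X$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be Borel subsets of the Hilbert cube. We prove that if the Banach spaces $C_b(X)$ and $C_b(Y)$ are isomorphic, then $X$ and $Y$ are perfect images of a common space. The latter condition holds exactly when $C_b(X\times[0,1])$ is isomorphic to $C_b(Y\times[0,1])$. We deduce a Milutin theorem, together with its converse, for every additive and multiplicative Borel class from the third level on.
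\end{abstract}
\maketitle

\section{Introduction}

For a separable metrizable space $X$, let $C_b(X)$ be the Banach space of bounded continuous real functions on $X$ with the supremum norm. It is isometric to $C(\beta X)$, and its isometric type determines $X$. We are concerned with its isomorphic type, and write $\simeq$ for linear isomorphism.

For compact $X$ the classification is classical. Bessaga and Pe{\l}czy\'nski \cite{BP60} dealt with countable compacta, and Milutin \cite{Mi66} proved that
\[ C(X)\simeq C[0,1]\quad\mbox{for every uncountable metrizable compactum } X.\]
The problem of extending this classification to noncompact spaces goes back at least to Etcheberry \cite{Et75}, who showed that $C_b(X)\simeq C_b(\omega^\omega)$ whenever $X$ is Polish and not $\sigma$-compact. Khmyleva \cite{Kh81} proved that the isomorphic type of $C_b(X)$ tells whether $X$ is locally compact, and Candido \cite{Ca23} classified the spaces $C_b(\omega\times K)$ for metrizable compacta $K$. We know of no earlier result that distinguishes the spaces $C_b(X)$ along the Borel hierarchy.

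More is known for the topology of pointwise convergence. Linear homeomorphisms of the spaces $C_p(X)$ over metrizable $X$ preserve complete metrizability (Baars, de Groot and Pelant \cite{BGP93}) and the higher Borel classes (Marciszewski and Pelant \cite{MP97}). There every continuous functional is supported by a finite subset of $X$. A functional on $C_b(X)$, however, may live entirely on $\beta X\sm X$.

Call $X$ a \emph{Borel space} if it is homeomorphic to a Borel subset of the Hilbert cube. We say that $X$ and $Y$ are \emph{perfectly equivalent}, and write $X\sim Y$, if some separable metrizable space admits perfect maps onto both of them. In Sections \ref{fn} and \ref{sn} we prove that for every Borel space $X$ and every separable metrizable $Y$
\begin{equation}\label{i1}
C_b(X)\simeq C_b(Y)\ \Longrightarrow\ Y \mbox{ is a Borel space and } X\sim Y.
\end{equation}

All nonempty metrizable compacta are perfectly equivalent, so the converse requires a substitute for the word `uncountable' in Milutin's theorem. Call $X$ \emph{thick} if it contains a closed copy of $Z\times 2^\omega$ for some $Z\sim X$. Among compacta these are exactly the uncountable ones. Other examples are all products $X\times[0,1]$, all nontrivial powers $X^\omega$ and all nonzero separable normed spaces. Using the construction of Section \ref{sc}, we solve the classification problem for thick Borel spaces (Theorem \ref{main}):
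\begin{equation}\label{i2}
C_b(X)\simeq C_b(Y)\iff X\sim Y\iff \bmd\big(C_b(X),C_b(Y)\big)\le 625.
\end{equation}
Here $\bmd$ is the Banach--Mazur distance. In particular, for arbitrary Borel spaces $X$ and $Y$,
\begin{equation}\label{i3}
C_b(X\times[0,1])\simeq C_b(Y\times[0,1])\iff X\sim Y.
\end{equation}

Thickness is often automatic. For each $\xi\ge 3$, all spaces that are $\bS^0_\xi$ but not $\bP^0_\xi$ give one and the same Banach space $C_b(X)$, and no other separable metrizable space gives it. The same holds with $\bS$ and $\bP$ interchanged. We also find all $X$ with $C_b(X)\simeq C_b(\Q)$. We do not classify the spaces that fail to be thick; for them, perfect equivalence is only a necessary condition.

The proof of \eqref{i1} runs as follows. Given an isomorphism $T:C_b(X)\to C_b(Y)$, we keep only the part of the measure $T^\ast\delta_y$ that is needed to recover the point $y$. By Phillips' lemma, limits of these parts sit on $X$ when $y$ tends to a point of $Y$, and avoid $X$ when $y$ escapes from $Y$. Thus membership in $Y$ can be tested by drawing a random point and asking whether it is in $X$. Wadge's lemma and a zero-one argument then remove the randomness.

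\section{Preliminaries}\label{p}

The letters $X,Y,Z$ stand for nonempty separable metrizable spaces, and $K,L$ for nonempty metrizable compacta. A map is \emph{perfect} if it is continuous, closed and has compact fibres; it need not be onto. By $P(K)$ we mean the metrizable compactum of Borel probability measures on $K$ with the weak$^\ast$ topology. Integrals are written as $\nu(f)$, and direct sums of Banach spaces carry the maximum norm.

We identify $C_b(X)$ with $C(\beta X)$, so functionals on $C_b(X)$ are regular measures on $\beta X$. If $K$ is a compactification of $X$ and $\pi:\beta X\to K$ extends the identity, then $\pi^{-1}(x)=\{x\}$ for $x\in X$, see \cite[3.5.7]{En89}. By compactness, for $p_n\in\beta X$ we have
\begin{equation}\label{p1}
\pi(p_n)\to x\in X\ \Longrightarrow\ p_n\to x .
\end{equation}

We shall use Phillips' lemma in the following form.

\begin{lemma}\label{ph}
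Let $f_n\in C_b(X)$ be such that $\sum_n|f_n|$ is bounded and the sequence of sets $\{x: f_n(x)\neq 0\}$ is locally finite in $X$. Then $\nu_n(f_n)\to 0$ for every weak$^\ast$ convergent sequence $\nu_n\in C_b(X)^\ast$.
\end{lemma}

\begin{proof}
The formula $Ua=\sum_k a_kf_k$ defines a bounded operator $U:\ell_\infty\to C_b(X)$. If $\nu_n\to\nu$, then $U^\ast(\nu_n-\nu)$ is weak$^\ast$ null in $\ell_\infty^\ast$. Phillips' lemma \cite{Ph40} says that the restrictions of such a sequence to $c_0$ tend to zero in norm, that is, $\sum_k|(\nu_n-\nu)(f_k)|\to 0$. Since also $\sum_k|\nu(f_k)|<\infty$, the assertion follows.
\end{proof}

Two classical facts will provide the operators that we need. The Borsuk--Dugundji theorem \cite{Du51} gives a linear extension operator $C_b(F)\to C_b(X)$ of norm one for every nonempty closed $F\sub X$. Milutin's lemma \cite[Theorem 5.6]{Pe68} gives, for every $K$, a continuous surjection $m:2^\omega\to K$ and a continuous map $K\ni x\mapsto\kappa_x\in P(2^\omega)$ such that $\kappa_x(m^{-1}(x))=1$ for all $x$. We call $m$ a \emph{Milutin map}.

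By a \emph{pair} $(K,A)$ we mean a compactum $K$ with a Borel set $A\sub K$. It is \emph{zero-dimensional} if $K$ is. For nonempty closed $F\sub K$ we abbreviate $(F,A\cap F)$ to $(F,A)$. We compare pairs in two ways:
\begin{enumerate}[---]
\item $(L,B)\le(K,A)$ if $B=f^{-1}[A]$ for some continuous $f:L\to K$;
\item $(L,B)\preceq(K,A)$ if there is a compact set $R\sub L\times K$ that projects onto $L$ and satisfies $y\in B\Leftrightarrow x\in A$ for all $(y,x)\in R$.
\end{enumerate}
Both relations are transitive, and the first implies the second. The following consequences of Borel determinacy are due to Wadge and to Martin, see \cite[21.14 and 21.15]{Ke95}.

\begin{theorem}\label{wm}
In the class of zero-dimensional pairs:
\begin{enumerate}[(a)]
\item if $(L,B)\not\le(K,A)$, then $(K,K\sm A)\le(L,B)$;
\item there is no infinite sequence that is strictly decreasing with respect to $\le$.
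\end{enumerate}
\end{theorem}

By (a), each of two $\le$-incomparable zero-dimensional pairs is equivalent to the complement of the other. Hence among any three such pairs two are comparable.

For spaces, we write $Y\preceq X$ if there are $Z$, a perfect map $f:Z\to X$ and a perfect surjection $g:Z\to Y$. Taking the disjoint sum of two such spaces $Z$, we see that $X\sim Y$ if and only if $Y\preceq X$ and $X\preceq Y$.

\begin{lemma}\label{pair}
Let $K$ and $L$ be compactifications of Borel spaces $X$ and $Y$. Then $Y\preceq X$ if and only if $(L,Y)\preceq(K,X)$. In particular, $\preceq$ and $\sim$ are transitive on Borel spaces.
\end{lemma}

\begin{proof}
Let $R$ witness $(L,Y)\preceq(K,X)$. The set $Z=R\cap(Y\times X)$ is the full preimage of $Y$ under the projection $R\to L$, and of $X$ under the projection $R\to K$. Hence these projections restrict to the required perfect maps.

Conversely, given $Z,f,g$, let $R$ be the closure of $\{(g(z),f(z)):z\in Z\}$ in $L\times K$. It projects onto $L$. Suppose that $(g(z_n),f(z_n))\to(y,x)$. Preimages of compact sets under perfect maps are compact, so if $y\in Y$ or $x\in X$, then $(z_n)$ has a subsequence converging in $Z$. In that case both $y\in Y$ and $x\in X$.
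\end{proof}

\section{First necessary condition}\label{fn}

In this section $X$ and $Y$ need not be Borel. We assume that $C_b(Y)$ is isomorphic to a complemented subspace of $C_b(X)$, so there are bounded operators
\[ S:C_b(Y)\to C_b(X),\quad T:C_b(X)\to C_b(Y),\quad TS={\rm id}.\]
Fix metrizable compactifications $K\supseteq X$ and $L\supseteq Y$, a metric $d$ on $L$, and the natural map $\pi:\beta X\to K$. For $y\in Y$ and $p\in\beta X$ put
\[ \nu_y=T^\ast\delta_y,\qquad \mu_p=S^\ast\delta_p,\qquad \varphi_y(p)=\mu_p(\{y\}).\]

As $r\to0^+$, the functions $g_{y,r}=\max\big(0,1-d(\cdot,y)/r\big)\in C_b(Y)$ decrease to $\chi_{\{y\}}$ pointwise on $\beta Y$. Therefore
\begin{equation}\label{fn1}
Sg_{y,r}\to\varphi_y \mbox{ pointwise on }\beta X,\qquad |Sg_{y,r}|\le\|S\|.
\end{equation}
It follows that $\varphi_y$ is a Borel function and $\nu_y(\varphi_y)=\lim_{r\to 0^+} TSg_{y,r}(y)=1$. Moreover, if $g_n=g_{y_n,r_n}$ and the open balls $B(y_n,r_n)$ are pairwise disjoint, then all finite sums $\sum\pm g_n$ have norm at most one. Choosing the signs separately for each point, we get
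\begin{equation}\label{fn2}
\sum_n|Sg_n|\le\|S\|.
\end{equation}
Functions like $\varphi_y$ are familiar from the second-dual method of Cohen \cite{Co76}. The bound \eqref{fn2} is used together with the measures $T^\ast\delta_y$ by Korpalski and Plebanek \cite[Lemma 4.1]{KP25}, for isomorphisms of $L_\infty[0,1]$ onto $\ell_\infty$.

Set $\eps=1/(2\|T\|)$, $\delta=1/(2\|S\|)$ and $E_y=\{p\in\beta X:|\varphi_y(p)|>\eps\}$. Since
\[ 1=\nu_y(\varphi_y)\le\eps\|T\|+\|S\|\cdot|\nu_y|(E_y),\]
we have $|\nu_y|(E_y)\ge\delta$. Define $\lambda_y\in P(K)$ by
\[ \lambda_y(D)=\frac{|\nu_y|\big(E_y\cap\pi^{-1}[D]\big)}{|\nu_y|(E_y)}.\]
A single measure $\lambda_y$ may well be concentrated on $K\sm X$. The limits of these measures behave better.

\begin{lemma}\label{lim}
Suppose that $y_n\in Y$ are pairwise distinct, $y_n\to y\in L$ and $\lambda_{y_n}\to\lambda\in P(K)$.
\begin{enumerate}[(a)]
\item If $y\in Y$, then $\lambda(F)=0$ for every compact $F\sub K\sm X$.
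\item If $y\notin Y$, then $X\cap\supp\lambda=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $y_n\neq y$ for all $n$. Then sufficiently small balls around the points $y_n$ are pairwise disjoint.

(a) Suppose that $\lambda(F)>\eta>0$. The functions $h_k=\max\big(0,1-k\dist(\cdot,F)\big)\in C(K)$ satisfy $\lambda(h_k)>\eta$ for every $k$. Passing to a subsequence of $(y_n)$, we can assume that $\lambda_{y_n}(h_n)>\eta$, and hence
\[ \int_{\beta X}(h_n\circ\pi)\,|\varphi_{y_n}|\;{\rm d}|\nu_{y_n}|>\eps\delta\eta.\]
By \eqref{fn1} and dominated convergence, there are radii $r_n$ such that the balls $B(y_n,r_n)$ are pairwise disjoint and the functions $u_n=(h_n\circ\pi)\cdot Sg_{y_n,r_n}$ satisfy $|\nu_{y_n}|(|u_n|)>\eps\delta\eta$. The left-hand side is the norm of the functional $v\mapsto\nu_{y_n}(vu_n)$. So there are $v_n\in C_b(X)$ with $\|v_n\|\le1$ and
\[ \nu_{y_n}(v_nu_n)>\eps\delta\eta\quad\mbox{for all } n.\]
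By \eqref{fn2}, $\sum_n|v_nu_n|\le\|S\|$. Every point of $X$ is at a positive distance from $F$, so it has a neighbourhood on which almost all $u_n$ vanish. Finally, $\nu_{y_n}\to\nu_y$ in the weak$^\ast$ topology because $y\in Y$. This contradicts Lemma \ref{ph}.

(b) Suppose that $x\in X\cap\supp\lambda$. Every open neighbourhood of $x$ in $K$ has positive $\lambda_{y_n}$-measure for large $n$. After passing to a subsequence, we can thus pick $p_n\in E_{y_n}$ with $\pi(p_n)\to x$. By \eqref{p1}, $\mu_{p_n}\to\mu_x$ in the weak$^\ast$ topology of $C_b(Y)^\ast$. Using \eqref{fn1}, choose $r_n\to0$ so that the balls $B(y_n,r_n)$ are pairwise disjoint and $|\mu_{p_n}(g_{y_n,r_n})|>\eps$. The balls accumulate only at $y\notin Y$, so they form a locally finite family in $Y$. Again this contradicts Lemma \ref{ph}.
\end{proof}

\begin{theorem}\label{W}
If $C_b(Y)$ is isomorphic to a complemented subspace of $C_b(X)$, then there is a compact set $W\sub L\times P(K)$ that projects onto $L$ and such that every $(y,\lambda)\in W$ satisfies conditions (a) and (b) of Lemma \ref{lim}. Moreover, if $X$ is countable, then so is $Y$.
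\end{theorem}

\begin{proof}
Let $G=\{(y,\lambda_y):y\in Y\}$, and let $G'$ be the set of accumulation points of $G$ in $L\times P(K)$. This set is compact, and Lemma \ref{lim} applies to each of its elements. Since $Y$ is dense in $L$ and $P(K)$ is compact, the projection of $G'$ contains all nonisolated points of $L$.

List the isolated points of $L$, if any, as $z_0,z_1,\ldots$ without repetitions; they belong to $Y$. As $X$ is dense in $K$, there are probability measures $\lambda_k'$ supported by finite subsets of $X$ and lying within $2^{-k}$ of $\lambda_{z_k}$, in a fixed metric on $P(K)$. All accumulation points of the set of the points $(z_k,\lambda_k')$ lie in $G'$. Adding these points to $G'$, we get the required set $W$.

Now let $X$ be countable. The set $G$ has only countably many isolated points, so $(y,\lambda_y)\in G'$ for all but countably many $y\in Y$. For such $y$, condition (a) and regularity give $\lambda_y(X)=1$. Hence $E_y$ meets $\pi^{-1}[X]=X$, so $y$ is an atom of one of the countably many measures $\mu_x$, $x\in X$. Thus $Y$ is countable.
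\end{proof}

\begin{corollary}\label{many}
For a given $X$, at most $\mathfrak c$ subsets $Y$ of the Hilbert cube satisfy $C_b(Y)\simeq C_b(X)$. Consequently, there are exactly $2^{\mathfrak c}$ isomorphic types of spaces $C_b(X)$ with $X$ separable and metrizable.
\end{corollary}

\begin{proof}
Fix $K$ and let $L$ be the closure of $Y$. Then $Y$ consists of those $y$ for which there is $(y,\lambda)\in W$ with $X\cap\supp\lambda\neq\emptyset$. So $Y$ is determined by $W$, and $[0,1]^\omega\times P(K)$ has only $\mathfrak c$ compact subsets.
\end{proof}

\section{Second necessary condition}\label{sn}

For Borel spaces, the measures in Theorem \ref{W} can be replaced by points. The next lemma does this. Its proof is a probabilistic variant of the Martin--Monk method, which is normally used to establish Theorem \ref{wm}(b).

\begin{lemma}\label{rand}
Let $(L,B)$ and $(K,A)$ be zero-dimensional pairs. Suppose that $\Lambda:L\to P(K)$ is continuous and $\Lambda(y)(A)=\chi_B(y)$ for every $y\in L$. Then $(L,B)\le(K,A)$.
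\end{lemma}

\begin{proof}
Assume that $(L,B)\not\le(K,A)$. We regard $K$ as a subset of $[0,1]$ and use the quantile function
\[ q(\lambda,r)=\min\{x\in K:\lambda(K\cap[0,x])\ge r\},\qquad \lambda\in P(K),\ 0<r<1.\]
Recall that $q$ is Borel, that $q(\lambda,\cdot)$ has distribution $\lambda$, and that
\[ \rho(\lambda,\lambda')=\int_0^1|q(\lambda,r)-q(\lambda',r)|\;{\rm d}r\]
is the Kantorovich metric, which induces the topology of $P(K)$.

Write $a(x)=(-1)^{\chi_A(x)}$. For $i\in\{0,1\}$, an \emph{$i$-kernel} is a continuous map $Q:K\to P(K)$ such that each $Q(x)$ is concentrated on $\{x':a(x')=(-1)^ia(x)\}$.

\medskip\noindent{\sc Claim.} For $i\in\{0,1\}$ there are $i$-kernels whose ranges have arbitrarily small diameter.
\medskip

Partition $L$ into finitely many nonempty clopen sets $L_j$ for which the sets $\Lambda[L_j]$ are small. For some $j$ we have $(L_j,B)\not\le(K,A)$, since otherwise the reductions could be glued together. By Theorem \ref{wm}(a), there is a continuous $f:K\to L_j$ with $f^{-1}[B]=K\sm A$. Then $\Lambda\circ f$ is a $1$-kernel with small range. Next, fix one $1$-kernel $Q$. The map $\widehat Q:P(K)\to P(K)$ given by $\widehat Q(\lambda)=\int Q(x)\,{\rm d}\lambda(x)$ is uniformly continuous, and $\widehat Q\circ Q'$ is a $0$-kernel for every $1$-kernel $Q'$. This proves the claim.

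Take independent random variables $s_n,r_n$ ($n\in\omega$), with $s_n$ uniform on $\{0,1\}$ and $r_n$ uniform on $(0,1)$. Let $\mathcal R_n$ be the set of $K$-valued random variables measurable with respect to $(s_k,r_k)_{k\ge n}$, identified when almost surely equal. It is complete in the $L_1$-metric. A choice of $i$-kernels $Q_n^i$ for $i=0,1$ defines a map
\[ G_n:\mathcal R_{n+1}\to\mathcal R_n,\qquad G_n\zeta=q\big(Q_n^{s_n}(\zeta),r_n\big).\]
By independence,
\[ \mathbb E|G_n\zeta-G_n\zeta'|=\frac12\sum_{i=0,1}\mathbb E\,\rho\big(Q_n^i(\zeta),Q_n^i(\zeta')\big).\]
The kernels are uniformly continuous and $\rho\le 1$, so $G_n$ is uniformly continuous. By the Claim, its range can be made as small as we wish. We can therefore choose the kernels inductively so that the sets
\[ D_{k,n}=G_k\circ G_{k+1}\circ\dots\circ G_n[\mathcal R_{n+1}]\]
have diameter at most $2^{-n}$ for all $k\le n$. For fixed $k$ these sets decrease, so their closures have exactly one common element $\zeta_k\in\mathcal R_k$. By continuity, $\zeta_k=G_k\zeta_{k+1}$.

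Given $s_k$ and $\zeta_{k+1}$, the variable $\zeta_k$ has distribution $Q_k^{s_k}(\zeta_{k+1})$. Hence $a(\zeta_k)=(-1)^{s_k}a(\zeta_{k+1})$ almost surely, and for every $n$
\[ a(\zeta_0)=(-1)^{s_0+\dots+s_{n-1}}\cdot(-1)^{s_n}\cdot a(\zeta_{n+1}).\]
The middle factor has mean zero and is independent of $(s_k,r_k)_{k\neq n}$. So the conditional expectation of $a(\zeta_0)$ with respect to $(s_k,r_k)_{k<n}$ vanishes for every $n$. The martingale convergence theorem gives $a(\zeta_0)=0$, which is absurd.
\end{proof}

\begin{theorem}\label{nec}
If $X$ is a Borel space and $C_b(Y)$ is isomorphic to a complemented subspace of $C_b(X)$, then $Y$ is a Borel space and $Y\preceq X$.
\end{theorem}

\begin{proof}
Take $K,L$ and $W$ from Theorem \ref{W}. Since $X$ is Borel in $K$, we have
\[ \lambda(X)=\chi_Y(y)\quad\mbox{for all }(y,\lambda)\in W.\]
The map $\lambda\mapsto\lambda(X)$ is Borel, so both $Y$ and $L\sm Y$ are projections of Borel subsets of $W$. By Souslin's theorem, $Y$ is Borel.

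Choose a continuous surjection $(w_1,w_2):2^\omega\to W$ and a Milutin map $m:2^\omega\to K$ with its measures $\kappa_x$. Put $A=m^{-1}[X]$, $B=w_1^{-1}[Y]$ and
\[ \Lambda(t)=\int_K\kappa_x\;{\rm d}w_2(t)(x)\in P(2^\omega),\qquad t\in2^\omega.\]
The map $\Lambda$ is continuous and $\Lambda(t)(A)=w_2(t)(X)=\chi_B(t)$. Lemma \ref{rand} gives a continuous $f:2^\omega\to2^\omega$ with $B=f^{-1}[A]$. The set $\{(w_1(t),m(f(t))):t\in2^\omega\}$ witnesses $(L,Y)\preceq(K,X)$, and we finish by Lemma \ref{pair}.
\end{proof}

\section{Sufficient condition}\label{sc}

A perfect surjection need not admit any bounded averaging operator, so the relation $Y\preceq X$ does not by itself produce a projection. We first show that, for zero-dimensional pairs, $\preceq$ can be turned into $\le$ at the cost of cutting the domain into two closed pieces.

Call a zero-dimensional pair $(K,A)$ \emph{irreducible} if, whenever $K$ is a finite union of nonempty closed sets $K_j$, we have $(K,A)\le(K_j,A)$ for some $j$. The following lemma is a counterpart, for closed relations, of the Steel--Van Wesep theorem on self-dual sets \cite{VW78}. It also rests on the Martin--Monk idea.

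\begin{lemma}\label{irr}
If $(K,A)$ is irreducible, then $(K,K\sm A)\not\preceq(K,A)$.
\end{lemma}

\begin{proof}
Suppose that a compact set $R\sub K\times K$ witnesses $(K,K\sm A)\preceq(K,A)$. Thus for $(x,x')\in R$ exactly one of the points $x,x'$ is in $A$. Call a pair $(M,C)$ \emph{large} if $(K,A)\preceq(M,C)$. A large pair has the following two properties, where $\Phi\sub K\times M$ denotes a witness of its largeness.

\begin{enumerate}[(1)]
\item If $M$ is a finite union of nonempty closed sets $M_j$, then some $(M_j,C)$ is large. Indeed, the projections $K_j$ of $\Phi\cap(K\times M_j)$ are closed and cover $K$, so $(K,A)\le(K_j,A)\preceq(M_j,C)$ for some $j$.
\item There is a compact $M'\sub M\times M$ such that each point of $M'$ has exactly one coordinate in $C$ and the pair $\big(M',M'\cap(C\times M)\big)$ is large. Indeed, let
\[ \Phi'=\{(x,z,z'): (\exists x')\ (x,x')\in R,\ (x,z)\in\Phi,\ (x',z')\in\Phi\}.\]
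This compact set projects onto $K$, and we take for $M'$ its projection to $M\times M$.
\end{enumerate}

Let $2^n$ denote the set of binary sequences of length $n$. We identify $z\in K^{2^{n+1}}$ with $(z^0,z^1)\in K^{2^n}\times K^{2^n}$, where $z^i(\tau)=z(\tau^\frown i)$. Start with $M_0=K$ and apply (2) and (1) alternately. We obtain compact sets $M_n\sub K^{2^n}$ such that, writing $C_n=\{z\in M_n:z(0,\dots,0)\in A\}$,
\begin{enumerate}[---]
\item the pair $(M_n,C_n)$ is large;
\item if $z\in M_{n+1}$, then $z^0,z^1\in M_n$ and exactly one of them is in $C_n$;
\item for $n\ge1$, the diameter of $M_n$ in the maximum metric is at most $1/n$.
\end{enumerate}
With $a(x)=(-1)^{\chi_A(x)}$, induction on $n$ gives
\begin{equation}\label{sc1}
a(z(\tau))=(-1)^{\tau_0+\dots+\tau_{n-1}}\,a(z(0,\dots,0))\quad\mbox{for } z\in M_n,\ \tau\in2^n.
\end{equation}

For $s\in2^\omega$, the compact sets $\{z(s|n):z\in M_n\}$ decrease to a single point $\psi(s)$, and the map $\psi:2^\omega\to K$ is continuous. Fix $n$ and $u\in2^\omega$, and pick $z_k\in M_{n+k}$ for every $k$. The tuples $\big(z_k(\tau^\frown (u|k))\big)_{\tau\in2^n}$ belong to $M_n$, hence so does their limit $\big(\psi(\tau^\frown u)\big)_{\tau\in2^n}$. By \eqref{sc1}, the Borel function $a\circ\psi$ changes sign whenever one coordinate of its argument is changed. Its integral over every cylinder, with respect to the usual product measure, is therefore zero. So $a\circ\psi=0$ almost everywhere, a contradiction.
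\end{proof}

\begin{lemma}\label{two}
Let $(L,B)\preceq(K,A)$ be zero-dimensional pairs. Then $L=L_1\cup L_2$ for some nonempty closed sets $L_i$ satisfying $(L_i,B)\le(K,A)$.
\end{lemma}

\begin{proof}
A pair that is not irreducible is covered by finitely many closed subpairs lying strictly below it with respect to $\le$. By Theorem \ref{wm}(b) and well-founded induction, $K$ is a finite union of closed sets $K_j$ such that each $(K_j,A)$ is irreducible. No three of these pairs are mutually incomparable. We can therefore number them, allowing repetitions, so that each of them is $\le(K_1,A)$ or $\le(K_2,A)$.

Let $R$ witness $(L,B)\preceq(K,A)$, and let $F_j\sub L$ be the projection of $R\cap(L\times K_j)$. For $i=1,2$ put
\[ L_i=\bigcup\{F_j:(K_j,A)\le(K_i,A)\}.\]
These closed sets cover $L$. If $L_i\neq\emptyset$, then $(L_i,B)\preceq(K_i,A)$, as is witnessed by the union of the witnesses for the nonempty sets $F_j$ involved. We must then have $(L_i,B)\le(K_i,A)$. Otherwise Theorem \ref{wm}(a) would give
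\[ (K_i,K_i\sm A)\le(L_i,B)\preceq(K_i,A),\]
contrary to Lemma \ref{irr}. If one of the sets $L_i$ is empty, we replace it by the other.
\end{proof}

Say that a Banach space $E$ \emph{$c$-factors} through $F$ if there are operators $S:E\to F$ and $T:F\to E$ with $TS={\rm id}$, $\|S\|\le1$ and $\|T\|\le c$.

\begin{theorem}\label{suf}
Let $X$ and $Y$ be Borel spaces. If $X$ is thick and $Y\preceq X$, then $C_b(Y)$ $2$-factors through $C_b(X)$.
\end{theorem}

\begin{proof}
Let $X$ contain a closed copy of $Z\times2^\omega$, where $Z\sim X$; note that $Z$ is a Borel space. Take compactifications $K\supseteq Z$, $L\supseteq Y$ and Milutin maps $m_K,m_L$ onto them. Put $A=m_K^{-1}[Z]$ and $B=m_L^{-1}[Y]$. By Lemma \ref{pair},
\[ (2^\omega,B)\le(L,Y)\preceq(K,Z)\preceq(2^\omega,A).\]
Let $2^\omega=L_1\cup L_2$ be as in Lemma \ref{two}, and write $B_i=B\cap L_i$. We pass from $Y$ to $X$ through the spaces $B$ and $B_1\sqcup B_2$.

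First, $C_b(Y)$ $1$-factors through $C_b(B)$. The operators are $Sg=g\circ m_L$ and $Tf(y)=\kappa_y(f)$, where $\kappa_y$ are the measures associated with $m_L$. To see that $Tf$ is continuous, let $y_n\to y$ in $Y$. All the measures $\kappa_{y_n}$ and $\kappa_y$ are carried by the compact set $m_L^{-1}[\{y,y_0,y_1,\dots\}]\sub B$. On this set $f$ agrees with some element of $C(2^\omega)$, so $\kappa_{y_n}(f)\to\kappa_y(f)$.

Second, $C_b(B)$ $2$-factors through $C_b(B_1\sqcup B_2)=C_b(B_1)\oplus C_b(B_2)$. Here $Sf=(f|B_1,f|B_2)$. Let $e:C_b(B_1\cap B_2)\to C_b(B)$ be an extension operator of norm one, or $e=0$ if the intersection is empty. Given $(f_1,f_2)$, put
\[ u=\tfrac12\,e\big((f_2-f_1)|B_1\cap B_2\big),\]
and let $T(f_1,f_2)$ be equal to $f_1+u$ on $B_1$ and to $f_2-u$ on $B_2$. The two formulas agree on the intersection, and the sets $B_i$ are closed in $B$, so this function is continuous. Clearly $TS={\rm id}$ and $\|T\|\le2$.

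Third, $C_b(B_1\sqcup B_2)$ $1$-factors through $C_b(X)$. Since $(L_i,B)\le(2^\omega,A)\le(K,Z)$, there is a continuous map $h:L_1\sqcup L_2\to K$ with $h^{-1}[Z]=B_1\sqcup B_2$. If $\iota$ embeds $L_1\sqcup L_2$ into $2^\omega$, then $(h,\iota)$ maps $B_1\sqcup B_2$ homeomorphically onto a closed subset of $Z\times2^\omega$. So $X$ contains a closed copy of $B_1\sqcup B_2$, and we use an extension operator and the restriction map.
\end{proof}

The last ingredient is Pe{\l}czy\'nski's decomposition method \cite{Pe60}. We make no attempt to optimize the constant.

\begin{lemma}\label{dec}
Suppose that $C_b(Y\times[0,\omega])$ $2$-factors through $C_b(X)$ and $C_b(X\times[0,\omega])$ $2$-factors through $C_b(Y)$. Then $\bmd\big(C_b(X),C_b(Y)\big)\le625$.
\end{lemma}

\begin{proof}
Write $E=C_b(X)$, $F=C_b(Y)$ and $H=C_b(Y\times[0,\omega])$. Adding an isolated point to $[0,\omega]$ does not change its topological type, so there is a surjective linear isometry $J=(J_1,J_2):H\to H\oplus F$. Let $S:H\to E$ and $T:E\to H$ give the factorization. The operators
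\begin{align*}
U&:E\to E\oplus F, & Uf&=(f-STf+SJ_1Tf,\ J_2Tf),\\
V&:E\oplus F\to E, & V(f,g)&=f-STf+SJ^{-1}(Tf,g)
\end{align*}
are inverse to each other, because $TS={\rm id}$. Both have norm at most $5$. Hence $\bmd(E,E\oplus F)\le25$ and, symmetrically, $\bmd(F,E\oplus F)\le25$.
\end{proof}

\section{Classification}\label{cl}

\begin{theorem}\label{main}
For thick Borel spaces $X$ and $Y$ the following are equivalent:
\begin{enumerate}[(i)]
\item $C_b(X)\simeq C_b(Y)$;
\item each of the spaces $C_b(X)$, $C_b(Y)$ is isomorphic to a complemented subspace of the other;
\item $X$ and $Y$ are perfectly equivalent;
\item $\bmd\big(C_b(X),C_b(Y)\big)\le625$.
\end{enumerate}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for all Borel spaces.
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are trivial, and (ii)$\Rightarrow$(iii) follows from Theorem \ref{nec}. If (iii) holds, then $Y\times[0,\omega]\sim Y\sim X\sim X\times[0,\omega]$, so Theorem \ref{suf} and Lemma \ref{dec} give (iv).
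\end{proof}

\begin{remark}\label{ex}
The space $X\times[0,1]$ is always thick and perfectly equivalent to $X$, which proves \eqref{i3}. If $X$ has at least two points, then $X^\omega$ contains a closed copy of $X^\omega\times2^\omega$, so it is thick. A nonzero separable normed space is homeomorphic to $H\times\R$ for a closed hyperplane $H$, and $Z=H\times\mathbb Z$ shows that it is thick. Indeed, $H\times\mathbb Z\times[0,1]$ maps perfectly onto both $Z$ and $H\times\R$.
\end{remark}

Let $\Gamma$ be one of the classes $\bS^0_\xi$, $\bP^0_\xi$ with $3\le\xi<\omega_1$, or the class $\bP^0_2$. We say that $X$ is \emph{exactly of class $\Gamma$} if, in some (equivalently, every) metrizable compactification $K$, the set $X$ belongs to $\Gamma$ while $K\sm X$ does not. We need two known facts.
\begin{enumerate}[(A)]
\item If $f:K\to L$ is a continuous surjection and $f^{-1}[B]$ is $\bS^0_\xi$ or $\bP^0_\xi$, then $B$ is of the same class (Saint Raymond \cite{SR76}).
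\item If $X$ is exactly of class $\Gamma$, then every subset of $2^\omega$ of class $\Gamma$ is homeomorphic to a closed subset of $X$. For $\xi\ge3$ this is the Hurewicz-type theorem of Louveau and Saint Raymond \cite{LSR87}, see also \cite[28.E]{Ke95}. For $\bP^0_2$ it follows from Hurewicz's theorem, see \cite[7.8 and 7.10]{Ke95}.
\end{enumerate}

\begin{corollary}\label{class}
Let $X$ be exactly of class $\Gamma$, and let $Y$ be any separable metrizable space. Then $C_b(Y)\simeq C_b(X)$ if and only if $Y$ is exactly of class $\Gamma$.
\end{corollary}

\begin{proof}
If $R$ witnesses $(L,Y)\preceq(K,X)$, then $Y$ and $X$ have the same preimage in $R$. By (A), $Y$ belongs to every additive or multiplicative class containing $X$. Thus perfectly equivalent Borel spaces belong to the same classes, and necessity follows from Theorem \ref{nec}.

Suppose that $Y$ is exactly of class $\Gamma$. Let $B\sub2^\omega$ be the preimage of $Y$ under a continuous map onto a compactification of $Y$; then $B\sim Y$. By (B), both $X$ and $Y$ contain closed copies of $B\times2^\omega$. Hence $Y\preceq X$ and $Y$ is thick. By symmetry, $X\preceq Y$ and $X$ is thick, so Theorem \ref{main} applies.
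\end{proof}

For $\Gamma=\bP^0_2$, the sufficiency part is Etcheberry's theorem quoted in the introduction. For $\Gamma=\bP^0_3$ we find that $C_b(Y)\simeq C_b(\Q^\omega)$ precisely when $Y$ is an absolute $F_{\sigma\delta}$ but not an absolute $G_{\delta\sigma}$. The class $\bS^0_2$ has to be left out: by the next corollary, $C_b(\Q)$ is not isomorphic to $C_b(\Q\times[0,1])$.

\begin{corollary}\label{rat}
For a separable metrizable space $Y$, we have $C_b(Y)\simeq C_b(\Q)$ if and only if $Y$ is countable and not scattered.
\end{corollary}

\begin{proof}
If $C_b(Y)\simeq C_b(\Q)$, then $Y$ is countable by Theorem \ref{W}, and $\Q\preceq Y$ by Theorem \ref{nec}. By (A), $Y$ is not Polish, so it is not scattered.

Conversely, if $Y$ is countable and not scattered, then its perfect kernel is a closed copy of $\Q$, by Sierpi\'nski's characterization of the rationals. For the same reason $Z\times\Q$ is homeomorphic to $\Q$ for every countable $Z$. So each countable metrizable space has closed copies in both $\Q$ and $Y$. Extension operators now give the assumptions of Lemma \ref{dec}.
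\end{proof}

By Theorems \ref{nec} and \ref{suf}, on thick Borel spaces the relation $Y\preceq X$ means exactly that $C_b(Y)$ is isomorphic to a complemented subspace of $C_b(X)$. This order is very close to a well-ordering; compare Corollary \ref{many}.

\begin{corollary}\label{order}
There are exactly $\aleph_1$ isomorphic types of spaces $C_b(X)$ with $X$ thick and Borel. Complemented embeddability is a well-founded partial order on these types, and among any three types two are comparable.
\end{corollary}

\begin{proof}
Antisymmetry is part of Theorem \ref{main}. To each $X$ assign a pair $\mathsf P(X)=(2^\omega,m^{-1}[X])$, where $m$ is a Milutin map onto a compactification of $X$. By Lemma \ref{pair}, $\mathsf P(Y)\le \mathsf P(X)$ implies $Y\preceq X$. This gives the assertion about three types. If $(X_n)$ were strictly decreasing with respect to $\preceq$, then two applications of Theorem \ref{wm}(a) would give $\mathsf P(X_{n+2})\le \mathsf P(X_n)$. The pairs $\mathsf P(X_{2n})$ would then decrease strictly, contrary to Theorem \ref{wm}(b). Finally, there are only $\aleph_1$ Wadge degrees of Borel sets \cite{Wa83}, while Corollary \ref{class} and its proof provide $\aleph_1$ different types.
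\end{proof}

It remains to describe how a class of perfectly equivalent Borel spaces splits into isomorphic types when thickness is not assumed. For the class of compacta this is the theorem of Bessaga and Pe{\l}czy\'nski. Corollary \ref{rat} shows that splitting occurs even among spaces without isolated points.

\end{document}
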